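# Intermediate level compressibility of Veech triangular quantum billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Right triangles with an angle $\pi/m$ are pseudo-integrable billiards. Numerical and semiclassical evidence places their spectral statistics between those of integrable and chaotic systems. This paper proves the long-range part of that picture for seven individual triangles, $m=5,7,8,9,10,12,18$. Near the $e$-th level, consider a smooth window of $L$ mean spacings with $e^{3/7+\varepsilon}\le L=o(e^{1/2})$. The variance of the number of levels in it is asymptotically $\chi_m$ times the Poisson variance, where $\chi_m=\frac59,\frac7{15},\frac59,\frac37,\frac12,\frac35,\frac12$, respectively. No average over shapes is taken. The main step is a proof that accidental coincidences between lengths of periodic orbits have density zero.

## I. Introduction

Two conjectures organize the spectral statistics of quantum systems. Chaotic systems should follow random matrix theory [1], and generic integrable systems should follow Poisson statistics [2]. The two classes are distinguished by the *level compressibility* $\chi$, the variance of the number of levels in a long window divided by the mean of that number. It equals $0$ in the first case and $1$ in the second.

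Rational polygons are in general *pseudo-integrable* [3] and belong to neither class. Let $V_m$ be the right triangle with an angle $\pi/m$, whose periodic orbits were described by Veech [4]. Using Berry's diagonal approximation [5], Bogomolny, Giraud and Schmit [6] predicted

$$\chi_m=\frac{m+\epsilon(m)}{3(m-2)},\tag{1}$$

where $\epsilon(m)=0$ for odd $m$, $\epsilon(m)=6$ if $6\mid m$, and $\epsilon(m)=2$ otherwise. Lozej and Bogomolny [7] computed up to a million levels for $m=5,7,8,9,10,18$ and for two obtuse triangles. They found intermediate statistics, well fitted by gamma distributions, with compressibilities below (1).

Two obstacles separate (1) from a theorem. The first is diffraction at the corners. At a fixed orbit length it is known to be of lower order [8], but here the lengths grow with the energy.

The second is arithmetic. Orbits of equal length add coherently, while (1) counts only the equalities forced by the geometry. For the integrable triangles $V_4$ and $V_6$ the remaining equalities dominate and produce an extra logarithm. Unexpectedly large multiplicities also occur for closed geodesics of non-arithmetic Hecke groups [9]. Known results on Veech surfaces, such as bounds for close pairs of vectors [10] and equidistribution of lengths modulo one [11], do not control these equalities.

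The principal results concern $m\in\{5,7,8,9,10,12,18\}$, which includes all six Veech triangles of Ref. [7]:

(i) accidental equalities of lengths have density zero;

(ii) on smooth windows of polynomial length the compressibility exists and equals (1).

To the author's knowledge, no compressibility strictly between $0$ and $1$ has previously been proved for an explicitly given billiard.

The proof uses the modular embeddings of Cohen and Wolfart [12], which McMullen applied to billiards in regular polygons [13]. The factorization of a thin orbit into bilinear sums is in the spirit of Bourgain and Kontorovich [14]. Smooth windows are used as in the lattice point problem of Hughes and Rudnick [15].

Section II fixes the notation. Section III states and proves the results, and Sec. IV discusses their scope. Appendices A and B prove two lemmas on periodic orbits, and Appendix C proves the trace formula.

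## II. Definitions

Throughout, $m$ is one of the seven values above. The notation $A\lesssim B$ means $A\le CB$, with $C$ depending only on $m$ and on fixed parameters such as $\varepsilon$. The letter $c$ denotes small positive constants with the same dependence.

### A. Quantum billiards

Let $E_n=k_n^2$ be the Dirichlet eigenvalues of $V_m$, which has area $\mathcal A$ and perimeter $\mathcal L$. The unfolded levels are $e_n=N_{\rm Weyl}(E_n)$, where

$$N_{\rm Weyl}(E)=(\mathcal AE-\mathcal L\sqrt E)/4\pi+\text{const}.$$

### B. Geometry

Put $\zeta=\exp(2\pi i/m)$, $\mathcal O=\mathbb Z[\zeta]$ and $\mathbb K=\mathbb Q(\zeta)\cap\mathbb R$. Let $U$ be the group of roots of unity in $\mathcal O$.

The triangle unfolds to a translation surface $S$, made of one regular $m$-gon for even $m$ and of two for odd $m$. One has $V_m=S/G$, where $G$ acts on vectors by $v\mapsto uv$ and $v\mapsto u\bar v$, $u\in U$. Place the vertices at $\zeta^l$ for even $m$ and at $(\zeta-\bar\zeta)\zeta^l$ for odd $m$.

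Closed geodesics on $S$ fill cylinders. Let $\Pi\subset\mathcal O$ be the set of their displacement vectors, or *periods*, repetitions included. Let $A_x$ be the area filled by the geodesics of period $x$.

The following facts are standard [4]. The rotations in $U$ and the shear $v\mapsto v+2\cot(\pi/m)\operatorname{Im}v$ generate a lattice $\Gamma$ of affine symmetries of $S$. Its elements have the form

$$\gamma v=av+b\bar v,\qquad a,b\in\mathbb Q(\zeta),\qquad |a|^2-|b|^2=1.$$

They preserve $\mathcal O$ and the bracket $[v,w]=\bar vw-v\bar w$. They act on the unit disc by $z\mapsto(az+b)/(\bar bz+\bar a)$, and the hyperbolic distance from $0$ to $\gamma0$ is $\log\|\gamma\|^2$. The direction of $v$ corresponds to the boundary point $\xi(v)=v/\bar v$.

Let $\Omega$ be the union of the $\Gamma$-orbits of the vectors $v_0$, where $v_0=1$ for odd $m$ and $v_0\in\{1,1+\zeta\}$ for even $m$. There is one orbit for each cusp. The periods are the vectors

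$$x=n\kappa v,\qquad n\ge1,\quad v\in\Omega,\tag{2}$$

where $\kappa$ runs through a finite subset of $\mathcal O\cap\mathbb K$ depending on the orbit of $v$. Each $v\in\Omega$ is *primitive*, that is, part of a basis of $\mathcal O$ over $\mathcal O\cap\mathbb K$. It can be written as $\gamma v_0$ with $\|\gamma\|\asymp|v|$.

Write $\Omega_T=\{v\in\Omega:|v|\le T\}$. This set, the set of $\gamma$ with $\|\gamma\|\le T$, and the set of saddle connections of length at most $T$ each have $O(T^2)$ elements. For $v,w\in\Omega$, either $w=\pm v$ or $|[v,w]|\gtrsim1$. Hence an arc of length $l\ge T^{-2}$ contains $\xi(v)$ for $O(lT^2)$ vectors $v\in\Omega_T$.

### C. Galois conjugates

The index $j$ runs over the integers $1\le j<m/2$ coprime to $m$. There are two or three of them. A superscript $(j)$ denotes the automorphism $\zeta\mapsto\zeta^j$. There are holomorphic self-maps $F_j$ of the disc [12,13] with

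$$F_j(0)=0,\qquad F_j(\gamma z)=\gamma^{(j)}F_j(z).$$

To construct $F_j$, map the hyperbolic triangle with vertices $0,1,\zeta$ conformally onto the one with vertices $0,1,\zeta^j$, and extend by reflection. For odd $m$, bisect both triangles first. The ratio of the areas of the two triangles is

$$\lambda_j=\frac{m-2j}{m-2}.$$

These numbers are Lyapunov exponents of $S$ [16]. Put $\Lambda=\sum_{j\ne1}\lambda_j$. As Table I shows, $\Lambda<1$ and $\min_j\lambda_j\le\frac12$.

Schwarz's lemma gives $\|\gamma^{(j)}\|\le\|\gamma\|$, and so $|x^{(j)}|\lesssim|x|$ on $\Omega$ and $\Pi$. The *divisor bound* will be used often: a nonzero element of $\mathcal O$ whose conjugates are at most $Y$ in modulus has $O(Y^\varepsilon)$ ideal divisors.

**Table I.** Exponents and compressibilities. The last column is the value $1/p$ fitted to the gamma model in Ref. [7].

| $m$ | $\lambda_j$, $j\neq1$ | $\Lambda$ | $\chi_m$ | $1/p$ |
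|---|---|---|---|---|
| 5 | 1/3 | 1/3 | 5/9 | 0.46 |
| 7 | 3/5, 1/5 | 4/5 | 7/15 | 0.36 |
| 8 | 1/3 | 1/3 | 5/9 | 0.48 |
| 9 | 5/7, 1/7 | 6/7 | 3/7 | 0.31 |
| 10 | 1/2 | 1/2 | 1/2 | 0.42 |
| 12 | 1/5 | 1/5 | 3/5 | – |
| 18 | 1/2, 1/4 | 3/4 | 1/2 | 0.33 |

### D. Two-point correlations

Let $f$ be a real, even Schwartz function whose transform $\hat f(s)=\int f(y)\cos(sy)\,dy$ has compact support. Fix $0<c_1<c_2$. The smooth number variance is

$$\Sigma_f^2(L,e)=\Big\langle\Big(\sum_nf\Big(\frac{e_n-e'}L\Big)-L\int f\Big)^2\Big\rangle,$$

where the brackets denote the average over $e'\in[c_1e,c_2e]$. It equals $L\int f^2$ for a Poisson spectrum and stays bounded for the Gaussian ensembles. Replacing $f$ by the indicator of $[-\frac12,\frac12]$ gives the usual number variance $\Sigma^2(L,e)$.

## III. Analytical Results

**Theorem 1.** *Let $m\in\{5,7,8,9,10,12,18\}$ and $\varepsilon>0$. If $e\to\infty$ and $e^{3/7+\varepsilon}\le L=o(e^{1/2})$, then*

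$$\frac{\Sigma_f^2(L,e)}L\to\chi_m\int f^2,\qquad \liminf\frac{\Sigma^2(L,e)}L\ge\chi_m .$$

**Theorem 2.** *For the same $m$, the number of pairs $x,y\in\Pi$ with $|x|=|y|\le T$ and $y\notin Gx$ is $o(T^2)$.*

Theorem 2 is proved first, and Theorem 1 is then deduced from it.

### A. Length multiplicities

Let $z_t(v)=\tanh(t/2)\,\xi(v)$ be the point at distance $t$ from $0$ on the ray towards $\xi(v)$. The first lemma is proved in Appendix A.

**Lemma 1.** *For every $\varepsilon>0$ there is $c>0$ such that the following hold for all $j$, all $T\ge2$ and $0\le t\le2\log T$.*

*(a) All but $O(T^{2-c})$ vectors $v\in\Omega_T$ satisfy $T^{\lambda_j-\varepsilon}\le|v^{(j)}|\le T^{\lambda_j+\varepsilon}$.*

*(b) All but $O(T^2\mathrm e^{-ct})$ of them satisfy $|F_j(z_t(v))-\xi(v^{(j)})|\le\mathrm e^{-(\lambda_j-\varepsilon)t}$.*

*(c) For $h\ge0$, all but $O(T^2\mathrm e^{-h})$ of them admit an integer $t'\ge0$ with $|t'-t|\le h+1$ such that $z_{t'}(v)$ is within a bounded distance of $\Gamma0$.*

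*(d) The set of $\xi$ on the unit circle with $\big|\log\big(1-|F_j(\tanh(t/2)\xi)|\big)+\lambda_jt\big|>\varepsilon t$ has measure $O(\mathrm e^{-ct})$.*

Suppose that (c) supplies two times $t_1,t_2$. Choose $\rho,\sigma\in\Gamma$ with $\rho0$ near $z_{t_1}(v)$ and $\rho\sigma0$ near $z_{t_2}(v)$. Then

$$v=\rho\sigma v',\qquad\|\rho\|^2\lesssim\mathrm e^{t_1},\quad\|\sigma\|^2\lesssim\mathrm e^{|t_2-t_1|},\quad|v'|^2\lesssim T^2\mathrm e^{-t_2}.\tag{3}$$

The element $\rho$ is called the *prefix* of $v$, and $v'\in\Omega$ its *suffix*.

Call an ideal $\mathfrak d\subset\mathcal O$ *split* if it is coprime to $\bar{\mathfrak d}$. Two facts about split ideals are needed.

1. If $M=\gamma^{-1}\mathfrak d$ contains $v\in\Omega$, then $M=\{w\in\mathcal O:\mathfrak d\bar{\mathfrak d}\mid[v,w]\}$. To see this, reduce to $\gamma=1$ and note that $\bar v$ is coprime to $\mathfrak d$, because $v$ is primitive.
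2. If $\gamma v=av+b\bar v$ preserves $\mathfrak d$, then $\mathfrak d$ divides $(\zeta-\bar\zeta)b\in\mathcal O$. This follows from the identity $\zeta\,\gamma v-\gamma(\zeta v)=(\zeta-\bar\zeta)b\bar v$.

Let $\mathcal B$ be a set of pairs $(\mathfrak d,\rho)$ with $\mathfrak d$ split and $\|\rho\|^2\lesssim X_1$. Let $\mathcal S\subset\Omega$, and fix $\sigma$. Define

$$r(\mathfrak d,M)=\#\{\rho:(\mathfrak d,\rho)\in\mathcal B,\ (\rho\sigma)^{-1}\mathfrak d=M\},\qquad r'(M)=\#(\mathcal S\cap M).$$

Summing over the pairs $(\mathfrak d,M)$ with $r>0$ gives

$$\#\{(\mathfrak d,\rho,v')\in\mathcal B\times\mathcal S:\mathfrak d\mid\rho\sigma v'\}=\sum rr',\qquad\sum r=\#\mathcal B,\qquad\sum r^2\lesssim\#\mathcal B+X_1^{2+\varepsilon}.\tag{4}$$

For the last bound, note that two prefixes $\rho,\rho'$ with the same $(\mathfrak d,M)$ give an element $\rho'\rho^{-1}$ preserving $\mathfrak d$. Either this element lies in $U$, or fact 2 leaves $O(X_1^\varepsilon)$ choices of $\mathfrak d$.

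**Lemma 2.** *Let $\tau_B(v)$ be the number of split ideals of norm at most $B$ dividing $v$. For all $B,T\ge1$,*

$$\sum_{v\in\Omega_T}\tau_B(v)^2\lesssim T^2B^\varepsilon.$$

*Proof.* The least common multiple of two split divisors of a primitive vector is split. Hence $\tau_B^2\lesssim B^\varepsilon\tau_{B^2}$, and it suffices to show $\sum\tau_D(v)\lesssim T^2D^\varepsilon$. For $D\ge T^{1/4}$ this is the divisor bound.

Otherwise apply Lemma 1(c) with $h=\log D$ at the times $2\log D$ and $2\log(T/D)$. The $O(T^2/D)$ exceptional vectors each have $\tau_D=O(D)$. The others factor as in (3). There are $O(\log^22D)$ choices of $X_1=\mathrm e^{t_1}$ and $X_2=T^2\mathrm e^{-t_2}$, and $D\lesssim X_1,X_2\lesssim D^3$.

Fix $X_1,X_2$ and one of the $O(T^2/X_1X_2)$ elements $\sigma$. Take all split $\mathfrak d$ of norm at most $D$, all prefixes and all suffixes. Then $\#\mathcal B\lesssim DX_1$, so $\sum r^2\lesssim X_1^{2+\varepsilon}$. By fact 1 and the divisor bound for the bracket of two suffixes,

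$$\sum r'^2\lesssim DX_2+X_2^{2+\varepsilon}\lesssim X_2^{2+\varepsilon}.$$

The Cauchy–Schwarz inequality gives $\sum rr'\lesssim(X_1X_2)^{1+\varepsilon}$. Summing over $\sigma$, $X_1$ and $X_2$ proves the claim. ∎

The next lemma says that $\Omega$, unlike a lattice, satisfies few linear relations. It is proved in Appendix B.

**Lemma 3.** *There is $c_0=c_0(m)>0$ such that, for $H\ge1$ and $\alpha,\beta\in\mathbb K$ with $|\alpha|,|\beta|\ge1/H$,*

$$\#\{(v,w)\in\Omega_T^2:\alpha v+\beta w\in\Omega_T\}\lesssim H^2T^{4-c_0}.$$

The idea behind Theorem 2 is the following. The prefixes of $x$ and $y$ nearly determine the ratio $y/x$, and the denominator of this ratio nearly determines the suffix of $x$. With prefix and suffix of equal size, this gives about $T^2$ pairs for each dyadic size of the denominator, as in the integrable case. Shortening the prefix gains a power because $\Lambda<1$. Lemma 3 shows that the corresponding lengthening of the suffix costs essentially nothing.

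*Proof of Theorem 2.*

**Heights.** For $u\in\mathbb Q(\zeta)$ with $|u|=1$, let $\mathfrak b(u)$ be its denominator ideal, and let the *height* $\operatorname{ht}(u)$ be the norm of $\mathfrak b(u)$. The numerator ideal is $\overline{\mathfrak b(u)}$, so $\mathfrak b(u)$ is split. By Kronecker's theorem, $\mathfrak b(u)$ determines $u$ up to $U$. Distinct $u,u'$ of height at most $B$ satisfy

$$\prod_j|u^{(j)}-u'^{(j)}|\ge1/B.\tag{5}$$

If $|x|=|y|$, then $\mathfrak b(y/x)=(x)/\gcd(x,y)$. Since $x$ divides $y\bar y$,

$$\operatorname{ht}(y/x)\operatorname{ht}(\bar y/x)\le\prod_j|x^{(j)}|^2.$$

The set $\Pi$ is invariant under complex conjugation. It therefore suffices to count pairs with

$$u=y/x\notin U,\qquad\operatorname{ht}(u)\le\prod_j|x^{(j)}|.\tag{6}$$

Write $x=n\kappa v$ and $y=n'\kappa'w$ as in (2). After enlarging $T$ by a constant factor, $v\in\Omega_{T/n}$ and $w\in\Omega_{T/n'}$. For every $j$,

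$$\xi(w^{(j)})=(u^{(j)})^2\,\xi(v^{(j)}).\tag{7}$$

**A fixed ratio.** Fix $u\notin U$ and $j\ne1$, and put

$$\Phi(z)=F_j(u^2z)-(u^{(j)})^2F_j(z).$$

This function is not identically zero. Otherwise, since $u$ is not a root of unity, comparing Taylor coefficients would make $F_j$ a monomial. That contradicts Lemma 1(d), because $0<\lambda_j<1$.

Pairs with $n>n_0$ or $n'>n_0$ number $O(T^2/n_0)$. Among the others, discard the $O(n_0T^2\mathrm e^{-ct})$ pairs for which $v$ or $w$ fails Lemma 1(b) at a fixed time $t$, with $\varepsilon=\lambda_j/2$. For the rest, (7) and the Schwarz–Pick lemma give

$$|\Phi(\tanh(t/2)\xi)|\lesssim\mathrm e^{-\lambda_jt/2}$$

on an arc of length $\mathrm e^{-t}$ around $\xi(v)$. By Jensen's inequality, the mean of $\log|\Phi|$ over circles near the boundary is bounded below. Also $|\Phi|\le2$. These arcs therefore cover a set of measure $O(1/t)$, and they account for $O(n_0T^2/t)$ pairs. Letting $T$, then $t$, then $n_0$ tend to infinity shows that the ratio $u$ contributes $o(T^2)$ pairs.

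Only finitely many $u$ have bounded height. By dyadic summation, it remains to prove that

$$\#\{\text{pairs satisfying (6) with }B/2<\operatorname{ht}(u)\le B\}\lesssim T^2B^{-c}.\tag{8}$$

**Removing irregular pairs.** Put $X=\min(T,B^{1/(1+\Lambda)})$, so that $X\le B\lesssim X^3$. We may assume that $X$ is large. Fix a small $\eta>0$, depending on $c_0$, and then $\varepsilon$ much smaller than $\eta$. Set

$$X_1=X^{1-\eta},\qquad X_2=X^{1+\eta}.$$

The sign $\preceq$ will denote an inequality up to a factor $X^{O(\varepsilon)}$.

Call $v\in\Omega_T$ *regular* if all of the following hold.

- It satisfies Lemma 1(a).
- It satisfies Lemma 1(c), with $h=\varepsilon\log X$, at the times $\log X_1$ and $\log(T^2/X_2)$. This gives a factorization (3).
- It satisfies Lemma 1(b) at the resulting time $t_1$.
- Its suffix satisfies $|v'^{(j)}|^2\preceq X_2^{\lambda_j}$ for all $j$.

All but $O(T^2X^{-c})$ vectors are regular. For the last condition, fix $t_2$, apply Lemma 1(a) to the suffix, and multiply by the $O(\mathrm e^{t_2})$ choices of $\rho\sigma$.

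Since $\mathfrak b(u)$ divides $x$, a given $x$ has $O(n^{\varepsilon'}\tau_B(v))$ partners $y$, for any $\varepsilon'>0$. The same holds with $x$ and $y$ exchanged. By Lemma 2, the pairs with $n>X^\varepsilon$ or $n'>X^\varepsilon$ number $O(T^2X^{-c})$. By Lemma 2 and the Cauchy–Schwarz inequality, so do the remaining pairs in which $v$ or $w$ is irregular. Discard all of these.

For the pairs that are left, (6) and Lemma 1(a) give $X^{1+\Lambda}\le B\preceq X^{1+\Lambda}$. The ideal $\mathfrak d=\gcd(\mathfrak b(u),v)$ is split, and its norm satisfies $N\mathfrak d\succeq X^{1+\Lambda}$.

**Counting prefixes.** Let $\mathcal B$ be the set of pairs $(\mathfrak d,\rho)$ that occur. Regularity gives

$$|\xi(v^{(j)})-\rho^{(j)}0|\preceq X_1^{-\lambda_j},$$

and likewise for $w$ and its prefix. By (7), the two prefixes confine each $u^{(j)}$ to two arcs of length $\preceq X_1^{-\lambda_j}$. By (5), this leaves $\preceq BX_1^{-1-\Lambda}\preceq X^{\eta(1+\Lambda)}$ values of $u$. Each has $\preceq1$ possible ideals $\mathfrak d$. There are $\preceq X_1^2$ pairs of prefixes, so

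$$\#\mathcal B\preceq X^{2-\eta(1-\Lambda)}.\tag{9}$$

Let $\mathcal S$ be the set of suffixes that occur. The data $(\mathfrak d,\rho,\sigma,v')$ determine $(x,y)$ up to $\preceq1$ choices, because $n\le X^\varepsilon$ and $\mathfrak b(u)/\mathfrak d$ divides $n\kappa$. There are $\preceq T^2/X^2$ elements $\sigma$. So the number of pairs is $\preceq T^2X^{-2}\max_\sigma\sum rr'$. Separating the terms with $r'\le4$ and using (4),

$$\sum rr'\le4\,\#\mathcal B+\Big(\sum r^2\Big)^{1/2}\Big(\sum_{r'>4}r'^2\Big)^{1/2}\preceq X^{2-\eta(1-\Lambda)}+XN_3^{1/2}.\tag{10}$$

Here $N_3$ counts the pairs $(\mathfrak d,M)$ together with three pairwise non-parallel vectors $v_1,v_2,v_3\in\mathcal S\cap M$.

**Counting triples of suffixes.** Such a triple satisfies $v_3=\alpha v_1+\beta v_2$, where

$$\alpha=\frac{[v_3,v_2]}{[v_1,v_2]},\qquad\beta=\frac{[v_1,v_3]}{[v_1,v_2]}$$

lie in $\mathbb K$. Each of the three brackets $D$ is divisible by $\mathfrak d\bar{\mathfrak d}$. Hence

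$$\prod_j|D^{(j)}|\succeq X^{1+\Lambda},\qquad\text{while}\qquad|D^{(j)}|\preceq X_2^{\lambda_j}.$$

Put $H=X^{3\eta}$. These bounds show that all conjugates of $\alpha$ and $\beta$ lie between $1/H$ and $H$ in modulus. Their denominators divide $([v_1,v_2])/\mathfrak d\bar{\mathfrak d}$, which has norm at most $H^2$. So there are $O(H^C)$ possible pairs $(\alpha,\beta)$, with $C$ absolute.

By fact 1 and the divisor bound, a triple determines $(\mathfrak d,M)$ up to $\preceq1$ choices. Lemma 3 now gives

$$N_3\preceq H^{C+2}X_2^{2-c_0/2}\le X^{2-c_0/4},$$

provided $\eta$ is small enough. Since $\Lambda<1$, the right side of (10) is $O(X^{2-c})$ for small $\varepsilon$. This proves (8). ∎

### B. Two-point correlations

The spectrum is linked to the periods by the following trace formula, proved in Appendix C.

**Lemma 4.** *Let $e'=N_{\rm Weyl}(k^2)$ and $T=k\mathcal A/2\pi L$. If $1\le T\le k^{1/7}$, then*

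$$\sum_nf\Big(\frac{e_n-e'}L\Big)-L\int f=\frac L{|S|}\sqrt{\frac2{\pi k}}\sum_{x\in\Pi}\frac{A_x}{\sqrt{|x|}}\,\hat f\Big(\frac{|x|}T\Big)\cos\Big(k|x|-\frac\pi4\Big)+O(k^\varepsilon T^3).\tag{11}$$

The diagonal sum was evaluated in Ref. [6]. The calculation is repeated here to fix the normalization:

$$\sum_{x\in\Pi,\ |x|\le R}A_x^2\sim\pi\chi_m|S|R^2.\tag{12}$$

Put $q=2\cot(\pi/m)$. The area $\mathrm{vol}$ of the quotient of the disc by $\Gamma$ is $\pi(m-2)/m$ for odd $m$, and twice that for even $m$. By Veech's formula [4], the orbit of a vector of length $\ell$ in a cusp direction has $\sim2qR^2/(\ell^2\,\mathrm{vol})$ points of length at most $R$. Thus a cylinder of circumference $\ell$ and area $A=\nu\ell^2/q$ contributes, with its repetitions, $\pi^2\nu AR^2/(3\,\mathrm{vol})$ to (12).

For unit circumradius, the cylinders have circumference $4\cos\theta\cos(\pi/m)$ and $\nu=1$, with the following values of $\theta$ [4,6].

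- For odd $m$ there is one cusp, and $\cos\theta=\sin(l\pi/m)$ with $1\le l<m/2$.
- For even $m$, $\theta=l\pi/m$ with $1\le l<m/2$, and the parity of $l$ distinguishes the two cusps. The even cusp has one further, central cylinder, with circumference $2\cos(\pi/m)$, area $4|S|/m$ and $\nu=2$.

For the seven values of $m$, inspection shows that parallel circumferences are incommensurable, with one exception. When $6\mid m$, the cylinder with $\theta=\pi/3$ has the same period as the central one. Their cross term in $A_x^2$ adds $8|S|/m$ to $\sum\nu A$. In each cusp the areas sum to $|S|$. Therefore $\sum\nu A/|S|$ equals $1$, $2+4/m$ or $2+12/m$ in the three cases of (1), and (12) follows.

*Proof of Theorem 1.* Put $A(\ell)=\sum_{|x|=\ell}A_x$. The areas $A_x$ are bounded and $G$-invariant. Only $O(R)$ periods of length at most $R$ lie on the mirror lines of $G$. Theorem 2 and (12) therefore give

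$$\sum_{\ell\le R}A(\ell)^2\sim\pi\chi_m|G||S|R^2.\tag{13}$$

In the range of the theorem, $T\to\infty$ and $T\lesssim k^{1/7-2\varepsilon}$. So the error in (11) is $o(\sqrt L)$.

Square the main term of (11) and average. For distinct lengths $\ell,\ell'\lesssim T$, the number $\ell^2-\ell'^2$ is a nonzero integer of $\mathbb K$. It has at most two other conjugates, each $O(T^2)$. Hence $|\ell-\ell'|\gtrsim T^{-5}$.

Integrate the oscillating terms by parts once in $k$. The squared amplitudes sum to $O(L)$ by (13), and $\sum_{\ell'\ne\ell}|\ell-\ell'|^{-1}\lesssim T^5\log T$. These terms thus contribute $O(Lk^{-1}T^5\log T)=o(L)$.

The non-oscillating part is

$$\frac{L^2}{\pi k|S|^2}\sum_\ell\frac{A(\ell)^2}\ell\hat f\Big(\frac\ell T\Big)^2\sim\frac{2\chi_m|G|L^2T}{k|S|}\int_0^\infty\hat f^2=\chi_mL\int f^2,$$

where $|S|=|G|\mathcal A$ and $\int_0^\infty\hat f^2=\pi\int f^2$ were used. This proves the first statement.

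For the second, let $f$ be the convolution of the indicator of $[-\frac12,\frac12]$ with an even Schwartz probability density of compactly supported transform. The smooth count is then an average of translates of the sharp count. Translations by more than $e^{1/4}L=o(e)$ carry negligible weight. Apply Minkowski's inequality, and use the first statement on a slightly smaller averaging interval. This gives $\liminf\Sigma^2/L\ge\chi_m\int f^2$, and $\int f^2$ can be made arbitrarily close to $1$. ∎

## IV. Conclusions and Discussion

For seven individual triangles, the long-range spectral statistics are intermediate. The smooth number variance grows linearly, which excludes random matrix behavior on these windows. Its slope lies strictly below the Poisson value and agrees with the prediction (1).

Every fitted value in Table I is smaller than $\chi_m$. By the second part of Theorem 1, a number variance with those slopes cannot persist to windows with $e^{3/7+\varepsilon}\le L=o(e^{1/2})$ at high energy. This does not conflict with the finite-energy data of Ref. [7]. It shows that the discrepancy noted there either disappears as the energy grows or belongs to shorter windows.

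The results have three limitations.

1. The windows grow with the energy. Nothing is proved for fixed $L$ or for the level spacing distributions.
2. For sharp windows only the lower bound is obtained.
3. The gain in (9) requires $\Lambda<1$. Veech triangles with $\Lambda\ge1$, the first being $m=11$, remain open, as do the two obtuse triangles of Ref. [7].

## Appendix A: Typical vectors

This appendix proves Lemma 1. Laplacians, gradients and distances are hyperbolic.

Put $u_j=-\log(1-|F_j|^2)$. Its gradient is bounded, and its Laplacian is the Jacobian $J_j\le1$ of $F_j$. The function $J_j$ is $\Gamma$-invariant, with mean $\lambda_j$.

Let $\Psi$ be the Green potential of $J_j-\lambda_j$ on the compactified quotient, so that the Laplacian of $\Psi$ is $J_j-\lambda_j$. In a holomorphic coordinate $\omega$ at a cusp, the source has Euclidean density $O(|\omega|^{-2}\log^{-2}|\omega|)$. It follows that $|\partial_\omega\Psi|\lesssim1/|\omega\log|\omega||$, which says that $\Psi$ has bounded hyperbolic gradient. In particular $|\Psi|\lesssim1+d$, where $d(z)$ is the distance from $z$ to $\Gamma0$.

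The region $d>h$ has area $O(\mathrm e^{-h})$ in the quotient, and any ball of radius $t+1$ contains $O(\mathrm e^t)$ points of $\Gamma0$. Hence, on the circle of radius $t$ about $0$,

$$\text{the angular measure of }\{d>h\}\text{ is }O(\mathrm e^{-h}).\tag{A1}$$

The functions

$$u_j-\lambda_ju_1-\Psi\qquad\text{and}\qquad\log|\xi_0-F_j|\quad(|\xi_0|=1)$$

are harmonic with bounded gradient. They are therefore real parts of Bloch functions. Makarov's inequality [17, Theorem 8.9] states that a holomorphic $g$ with $g(0)=0$ and $(1-|z|^2)|g'(z)|\le C$ satisfies

$$\frac1{2\pi}\int_0^{2\pi}|g(r\mathrm e^{i\theta})|^{2n}d\theta\le n!\,C^{2n}\Big(\log\frac1{1-r^2}\Big)^n.$$

So each of the two functions exceeds $\varepsilon t$ in modulus only on a set of measure $O(\mathrm e^{-ct})$ of the circle of radius $t$. Together with (A1), this proves (d).

All these functions are Lipschitz, so the exceptional sets can be thickened to unions of arcs of length $\mathrm e^{-t}$. The estimates therefore also bound the proportion of exceptional directions in $\Omega_T$, for $t\le2\log T$, and the proportion of exceptional points of $\Gamma0$.

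For (c), a segment of length $2h$ that stays far from $\Gamma0$ lies in a single horoball. Its midpoint then has $d\ge h-O(1)$, and (A1) applies.

For (a), discard the vectors with $|v|<T^{1-\varepsilon}$, and write $v=\gamma v_0$ with $\|\gamma\|\asymp|v|$. Then

$$u_j(\gamma0)=\log|a^{(j)}|^2,\qquad|v^{(j)}|=|a^{(j)}|\,|v_0^{(j)}|\,\big|\xi(v_0^{(j)})-F_j(\gamma^{-1}0)\big|.$$

Outside $O(T^{2-c})$ exceptions, both $|a^{(j)}|$ and $|v^{(j)}|$ are therefore $T^{\lambda_j+O(\varepsilon)}$.

For (b), discard also the vectors that are exceptional for (d) at one of the times $t,t+1,\dots$ up to $2\log T$. By the Schwarz–Pick lemma, the step starting at time $t'$ moves $F_j(z_{t'}(v))$ by $O(\mathrm e^{-(\lambda_j-\varepsilon)t'})$ in the Euclidean metric. The last point $z_{t'}(v)$ is within hyperbolic distance $O(1+\varepsilon\log T)$ of $\gamma0$. Its image is thus within $T^{-2\lambda_j+O(\varepsilon)}$ of $F_j(\gamma0)$. Finally,

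$$|F_j(\gamma0)-\xi(v^{(j)})|=\frac{|v_0^{(j)}|}{|a^{(j)}v^{(j)}|}\le T^{-2\lambda_j+O(\varepsilon)}.$$

Summing these bounds and renaming $\varepsilon$ proves (b). ∎

## Appendix B: Linear relations

This appendix proves Lemma 3.

**Close pairs.** For $H\ge1$,

$$\#\{(v,w)\in\Omega_T^2:|v-w|\le H\}\lesssim T^2H^2.\tag{B1}$$

This is the unfolding argument of Burrin and Fairchild [10]. Parallel pairs contribute $O(T^2)$. The remaining count is bounded by a constant times the mean, over $g\in\mathrm{SL}_2(\mathbb R)/\Gamma$, of the same count for $g\Omega$ with $2T$ and $2H$.

A $\Gamma$-orbit of pairs with determinant $D\ne0$ contributes the Haar measure of the set of $g$ with $|gv|\le2T$ and $|g(v-w)|\le2H$. This measure is $O(TH/|D|)$, and it vanishes for $|D|>4TH$. There are $O(Y^2)$ orbits with $|D|\le Y$, as one sees by moving $v$ to $v_0$ and reducing $w$ by the shear fixing $v_0$. Summation gives (B1).

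Now smear each point $\alpha v$ and $\beta w$ over a unit disc, and apply Plancherel's theorem and (B1). For a compactly supported Lipschitz function $g$ on the plane and coefficients $|c_v|,|c'_w|\le1$, this gives

$$\Big|\sum_{v,w\in\Omega_T}c_vc'_w\,g(\alpha v+\beta w)\Big|\lesssim H^2T^2\|\hat g\|_\infty+T^4\|\nabla g\|_\infty.\tag{B2}$$

**A positive test function.** Choose $j$ with $\lambda=\lambda_j\le\frac12$. Write $F=F_j$, and denote the $j$-th conjugate by a star. Fix a small $\varepsilon$, and put

$$R=T^{\lambda/2},\quad N=R^{3/5},\quad\varrho=1-\frac1N,\quad r_0=1-\frac1R,\quad r_1=\tanh\big(\tfrac14\log T\big).$$

Let $x=\alpha v+\beta w$. Solutions for which $x$ fails Lemma 1(a), or Lemma 1(b) at $t=\frac12\log T$, number $O(T^{4-c})$. The others satisfy $|F(r_1\xi(x))-\xi(x^*)|\le1/N$. They fall into $O(\log^2T)$ dyadic ranges $|x|\asymp A$, $|x^*|\asymp A^*$, with $T^{1-\varepsilon}\lesssim A\lesssim T$.

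The Poisson kernel

$$\mathcal P(z,\xi)=\frac{1-\varrho^2|z|^2}{|\xi-\varrho z|^2}=1+2\operatorname{Re}\sum_{n\ge1}(\varrho z\bar\xi)^n$$

is positive, and it is $\gtrsim N$ when $|z-\xi|\le1/N$. Let $\vartheta\ge0$ be a smooth dyadic cutoff. The number of solutions in one range is then $\lesssim I(r_1)/N$, where

$$I(r)=\sum_{v,w\in\Omega_T}\vartheta\Big(\frac{|x|}A\Big)\vartheta\Big(\frac{|x^*|}{A^*}\Big)\mathcal P\big(F(r\xi(x)),\xi(x^*)\big).$$

**Low frequencies.** Use $\mathcal P(z,\xi)\le2/(1-\varrho|z|)$, and apply (B2) to

$$g(x)=\frac{\vartheta(|x|/A)}{1-\varrho|F(r_0\xi(x))|}.$$

Lemma 1(d) gives $\|\hat g\|_\infty\le\|g\|_1\lesssim T^2(R^{\lambda+\varepsilon}+NR^{-c})$. Also $\|\nabla g\|_\infty\lesssim N^2R/A\lesssim T^{-1/3}$. Hence

$$I(r_0)\lesssim H^2T^4(R^{\lambda+\varepsilon}+NR^{-c}).\tag{B3}$$

**High frequencies.** Expand $I(r_1)-I(r_0)$ using the series for $\mathcal P$. The $n$-th term is $\varrho^n$ times a sum of the product of

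$$g_n(x)=\vartheta(|x|/A)\big(F(r_1\xi(x))^n-F(r_0\xi(x))^n\big)\quad\text{and}\quad\vartheta(|x^*|/A^*)\,\overline{\xi(x^*)}^{\,n}.$$

The Fourier transform of the second factor has $L^1$ norm $O(n)$, by the planar inequality $\|\hat g\|_1\lesssim\|g\|_2^{1/2}\|\nabla^2g\|_2^{1/2}$. Each plane wave in $x^*=\alpha^*v^*+\beta^*w^*$ factors as $c_vc'_w$. So (B2) applies to $g_n$, at the cost of a factor $n$. The Schwarz–Pick lemma gives $\|\nabla g_n\|_\infty\lesssim T^{1/2}/A\lesssim T^{-1/3}$.

Write $F^n=\sum a_lz^l$, so that $\sum|a_l|^2\le1$. In polar coordinates, the value of $\hat g_n$ at a frequency of modulus $p/A$ is

$$A^2\int_0^{2\pi}\sum_la_l(r_1^l-r_0^l)\,\mathrm e^{2il\theta}\,\mathcal K(\theta)\,d\theta,$$

where $\mathcal K(\theta)$ is a fixed Schwartz function evaluated at $p\cos(\theta-\theta_0)$.

The sum over $l$ is bounded by $2$, and $\|\mathcal K\|_1\lesssim1/p$. On the other hand, $|r_1^l-r_0^l|\le l/R$ and $\|\mathcal K'\|_2\lesssim(1+p)^{1/2}$, so Parseval's identity gives a second bound. Together they yield

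$$\|\hat g_n\|_\infty\lesssim T^2\sup_p\min\Big(\frac1p,\frac{(1+p)^{1/2}}R\Big)\lesssim T^2R^{-2/3}.$$

Since $\sum n\varrho^n\le N^2$ and $R^{2/3}\le T^{1/6}$,

$$|I(r_1)-I(r_0)|\lesssim N^2H^2T^4R^{-2/3}.\tag{B4}$$

By (B3) and (B4), each dyadic range contains

$$\lesssim H^2T^4\big(R^{\lambda+\varepsilon-3/5}+R^{-c}+R^{-1/15}\big)$$

solutions. Since $\lambda\le\frac12$, this proves the lemma. ∎

## Appendix C: Trace formula

This appendix proves Lemma 4. Put $E=k^2$, $W=4\pi L/\mathcal A=2k/T$ and $h(E')=f((E'-E)/W)$. Let $\Delta\ge0$ be the Friedrichs Laplacian on $S$. Dirichlet eigenfunctions of the triangle are the eigenfunctions on $S$ that transform by $\det g$ under $G$. Thus

$$\sum_nh(E_n)=\frac1{|G|}\sum_{g\in G}\det g\,\operatorname{Tr}\big(g\,h(\Delta)\big),\qquad h(\Delta)=\frac W{2\pi}\int\hat f(Wt)\,\mathrm e^{-it(\Delta-E)}dt.$$

Only times $|t|\lesssim T/k$ occur. Below, *negligible* means $O(k^{-M})$ for every $M$.

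**Local density.** Uniformly in $y\in S$, the orthonormal eigenfunctions $\psi_l$ of $\Delta$, with wavenumbers $\mu_l$, satisfy

$$\sum_{|\mu_l-\mu|\le1}|\psi_l(y)|^2\lesssim1+\mu.\tag{C1}$$

To see this, majorize the window by a function whose transform is supported in a short interval. Finite propagation speed reduces the estimate to a cone of angle $2\pi a$, with $a$ an integer. There the spectral density is $(\mu/2\pi a)\sum_{l\in\mathbb Z}J_{|l|/a}(\mu r)^2$. This is $O(\mu)$, because $\sum_{n\ge0}J_{\nu+n}^2\le1$ for $\nu\ge0$ [18, §5.51].

The ratio of $(e_n-e')/L$ to $(E_n-E)/W$ is $1+O(1/k)$. By (C1), the smooth count in (11) therefore differs from $\sum h(E_n)$ by $O(1)$.

**Wave packets.** Put $w=(T/k)^{1/2}$, $\delta_0=k^\varepsilon w$ and $\delta=k^{2\varepsilon}w$. Let $y$ be at distance at least $\delta$ from the cone points. Let $\varphi=\varphi_{y,p}$ be the normalized Gaussian packet with center $y$, momentum $p$ and width $w$, cut off smoothly at radius $\delta_0$.

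The operator $(2\pi)^{-2}\iint|\varphi\rangle\langle\varphi|\,dy\,dp$ is multiplication by a function with values in $[0,1]$. This function equals $1$ outside the discs of radius $2\delta$ about the cone points. By (C1),

$$\operatorname{Tr}\big(g\,h(\Delta)\big)=\frac1{(2\pi)^2}\iint\langle\varphi,g\,h(\Delta)\varphi\rangle\,dy\,dp+O(k\delta^2).$$

The vector $(\Delta-|p|^2)^n\varphi$ is computed as in the plane and has norm $O\big((|p|/w+w^{-2})^n\big)$. So only momenta with $\big||p|-k\big|\le k^\varepsilon/w$ matter. Let $\theta$ be the direction of $p$.

A free Gaussian keeps width $O(w)$ for $|t|\lesssim T/k$. Cut it off at radius $\delta_0$ about its moving center and transplant it to $S$. By Duhamel's formula, it equals $\mathrm e^{-it\Delta}\varphi$ up to a negligible error, as long as the ray stays at distance at least $\delta$ from the cone points. It suffices to have this for *one* sign of $t$, because

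$$\langle\varphi,g\,\mathrm e^{-it\Delta}\varphi\rangle=\overline{\langle\varphi,g^{-1}\mathrm e^{it\Delta}\varphi\rangle}.$$

Every packet moves away from the nearest cone point in one time direction. Hence $\langle\varphi,\mathrm e^{-it\Delta}\varphi\rangle$ is negligible for $C\delta_0/k\le|t|\le c/k$. Majorize $|h|$ by a function of $(E'-E)/k$ with a bounded transform supported near zero. This gives

$$|\langle\varphi,g\,h(\Delta)\varphi\rangle|\le\langle\varphi,|h|(\Delta)\varphi\rangle\lesssim\delta_0.$$

After integration over $|p|$, any set $Z$ of pairs $(y,\theta)$ contributes

$$O(k^{1+2\varepsilon}|Z|).\tag{C2}$$

**Diffracted packets.** Call $(y,\theta)$ *bad* if both the forward and the backward ray of length $CT$ come within $\delta$ of a cone point. For almost every such pair, the first cone points approached on the two sides are joined by a saddle connection of length $\ell\lesssim T$. The point $y$ lies within $\delta$ of this connection, and $\theta$ lies within $O(\delta/\ell)$ of its direction.

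Each connection thus accounts for measure $O(\delta^2)$, and there are $O(T^2)$ connections. By (C2), bad pairs contribute $O(k^{6\varepsilon}T^3)$. For all other pairs, the transplanted Gaussian can be used.

**Terms with $g\ne1$.** The overlap is negligible unless $|gp-p|\lesssim k^\varepsilon/w$ and the ray passes within $O(\delta_0)$ of $g^{\pm1}y$. The first condition forces $g$ to be a reflection and $\theta$ to lie within $O(\delta_0/T)$ of its axis.

Under the second condition, a transverse shift of $y$ by $O(\delta_0)$ produces a geodesic parallel to the axis that $g$ maps to itself. Such a geodesic either lies in the fixed set of $g$ or is the central curve of one of the finitely many cylinders in that direction. These pairs $(y,\theta)$ have measure $O(\delta_0^2)$, and (C2) applies.

**The term $g=1$.** The transplanted packet overlaps $\varphi$ only when its ray returns within $O(\delta_0)$ of $y$. The tube around the ray then contains a closed geodesic through $y$. Up to a negligible error,

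$$\langle\varphi,h(\Delta)\varphi\rangle=\sum_xh_x(p),\qquad h_x(p)=\big\langle\varphi(\cdot-x),h(\Delta_{\mathbb R^2})\varphi\big\rangle,$$

where $x$ runs over $0$ and the periods of length $O(T)$ of closed geodesics through $y$.

Each $h_x(p)$ is $O(\delta_0/T)$, and it is negligible unless $x$ is within $O(\delta_0)$ of the line through $p$. Distinct directions of these periods are separated by $\gtrsim T^{-2}$, which is much larger than $\delta_0$. So only $O(T)$ terms matter for a given $(y,\theta)$. The integral of $\sum_xh_x(p)$ may therefore be extended to all $(y,p)$, again with an error bounded by (C2).

Integration over $y$ gives the factor $A_x$, or $|S|$ for $x=0$. Integration over $p$ gives the planar kernel

$$\frac1{4\pi}\int_0^\infty h(E')J_0(\sqrt{E'}\,|x|)\,dE'.$$

For $x=0$ it equals $(W/4\pi)\int f$, up to a negligible error. For $1\lesssim|x|\lesssim T$, the large-argument expansion of $J_0$ gives

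$$\frac W{4\pi}\sqrt{\frac2{\pi k|x|}}\Big[\hat f\Big(\frac{|x|}T\Big)\cos\Big(k|x|-\frac\pi4\Big)+O(k^{-1})\Big].$$

The errors sum to $O(1)$. Since $W/(4\pi|G|)=L/|S|$, renaming $\varepsilon$ yields (11). ∎
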